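\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}

\title{\bf Few-Body Observables Equilibrate in a Time\\ Independent of System Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rapidly mixing spin system on $n$ sites typically needs time of order $\log n$ to approach its stationary state, but a particular observable may settle sooner. \v{S}m\'id, Meister, Berta and Bondesan recently showed that sums of geometrically local terms settle in constant time. They asked whether size-independent mixing of non-local observables extends from non-interacting to weakly interacting Lindbladians. We answer this affirmatively for all few-body observables of spin systems, and without assuming weak interactions. On a lattice of any dimension, under the same mixing hypothesis, every sum of $k$-body terms equilibrates to relative accuracy $\epsilon$ in time $O(k\log(2k/\epsilon))$, wherever its terms are placed. The bound improves to the optimal $O(\log(2k/\epsilon))$ for classical chains, for weakly interacting Lindbladians, and whenever mixing holds in the presence of an ancilla. We also prove that these observables are stable under extensive perturbations of the generator, uniformly in time and system size. Both results follow from a new locality bound in operator norm: a few-body observable evolves as if the lattice had been cut at random into boxes whose size does not depend on $n$.
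\end{abstract}

\section{Introduction}

Local Markov dynamics are a standard way of preparing equilibrium states of spin systems. Glauber dynamics plays this role for classical systems, and Lindbladian Gibbs samplers play it for quantum ones~\cite{CKG}. The running time is usually measured by the mixing time, after which \emph{every} bounded observable is close to its stationary value. Even for $n$ independent spins this time is of order $\log n$.

One rarely measures every observable. \v{S}m\'id, Meister, Berta and Bondesan~\cite{SMBB} proved that under a quasi-local, rapidly mixing Lindbladian, any sum of geometrically local terms equilibrates in a time independent of $n$. For non-interacting systems they found that various non-local observables do so too, and they asked whether this extends to weakly interacting systems. They also asked whether constant mixing times are stable under perturbations of the generator.

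Many natural observables are few-body without being geometrically local. Examples include structure factors, powers of the magnetization, and the energy of an all-to-all Hamiltonian. Existing arguments estimate each term separately and add the errors, and this fails for such observables. For instance, let $H$ be an $m\times m$ Hadamard matrix, let $Z_i$ be $\pm1$-valued spins, and consider
\begin{align}\label{eq:hadamard}
O=m^{-3/2}\sum_{i,j=1}^m H_{ij}Z_iZ_{m+j}.
\end{align}
This two-body observable has norm at most one, but the norms of its terms sum to $\sqrt m$. The sum of its single-site oscillations is also of order $\sqrt m$. A term-by-term estimate therefore gives only the time $O(\log n)$ that holds for all observables.

In this paper we show that geometric locality of the observable is unnecessary. The equilibration time is controlled by the number of sites in each term, regardless of where those sites lie. The same holds for the response to perturbations. This settles the first question above for all few-body observables of spin systems, and the second down to an accuracy nearly linear in the strength of the perturbation.

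\subsection{Preliminaries}

Let $\Lambda\subset\Z^D$ be finite, with the $\ell_\infty$ distance $d$. Write $N_r(x)$ and $N_r(X)$ for the sites of $\Lambda$ within distance $r$ of a site $x$ or a set $X$. Each site carries the algebra $\mathbb{C}^q$ (the classical case) or the matrix algebra $M_q$ (the quantum case). The tensor product over $X\subset\Lambda$ is denoted $\A_X$ and is viewed as a subalgebra of $\A_\Lambda$. Observables are measured in operator norm, which in the classical case is the supremum norm.

\begin{defn}[Degree]
An observable $O\in\A_\Lambda$ has \emph{degree at most $k$} if it is a sum of terms, each belonging to some $\A_X$ with $|X|\le k$. The sets $X$ are arbitrary.
\end{defn}

We always take $k\geq1$, and we work in the Heisenberg picture. A \emph{channel} is a unital completely positive map. A \emph{generator} is a map $L$ such that $e^{tL}$ is a channel for all $t\ge0$; sums of generators are generators. A map is \emph{supported on $Y$} if it is the tensor product of a map on $\A_Y$ with the identity. The completely bounded norm is $\|\Phi\|_\cb=\sup_m\|\Phi\otimes\id_{M_m}\|$. In the classical case it equals the ordinary norm.

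\begin{defn}[Quasi-local generator]\label{def:ql}
Fix $J,\mu>0$. For each site $x$ and integer $r\ge0$, let $L_{x,r}$ be a generator supported on $N_r(x)$. Put $\Delta_{x,0}=L_{x,0}$ and $\Delta_{x,r}=L_{x,r}-L_{x,r-1}$, and assume that
\begin{align*}
\|\Delta_{x,r}\|_\cb\le Je^{-\mu r}.
\end{align*}
With $L_{x,\infty}=\lim_r L_{x,r}$, we call $L=\sum_xL_{x,\infty}$ a \emph{quasi-local generator} and write $P_t=e^{tL}$.
\end{defn}

This covers finite-range Glauber dynamics, Hamiltonian dynamics, and Lindbladians with exponentially decaying terms. The increments $\Delta_{x,r}$ need not be generators, which matters for quantum Gibbs samplers. We do not assume reversibility or translation invariance.

Let $\sigma$ be a stationary state. The mixing time of an observable $O$ is
\begin{align*}
t_O(\epsilon)=\inf\big\{t\ge0:\ \|P_tO-\sigma(O)\one\|\le\epsilon\|O\|\big\}.
\end{align*}
For Hermitian $O$, the norm on the left is the largest bias in the expectation of $O$ over all initial states. It is non-increasing in $t$.

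\begin{defn}[Local mixing]\label{def:mix}
The generator $L$ is \emph{locally mixing}, with constants $a\ge1$ and $\gamma>0$, if for every cube $B$ of side $\ell\ge1$ and every $t\ge0$,
\begin{align}\label{eq:localmix}
\big\|\big(P_t-\sigma(\cdot)\one\big)\big|_{\A_{B\cap\Lambda}}\big\|\le a\,\ell^{a}e^{-\gamma t}.
\end{align}
It is \emph{completely locally mixing} if the same bound holds in the norm $\|\cdot\|_\cb$.
\end{defn}

Condition~\eqref{eq:localmix} concerns only geometrically local observables. It follows from the uniform rapid mixing hypothesis of~\cite{CLMP,SMBB}; deriving it is the first step in the proof of the main theorem of~\cite{SMBB}. For classical chains the two versions coincide. There they are the usual uniform ergodicity estimate, known under Dobrushin--Shlosman mixing~\cite{SZ,Mar}.

Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $D,J,\mu$, and also on $q,a,\gamma$ when local mixing is assumed. They never depend on $\Lambda$, $k$ or $t$.

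\subsection{Related work}

Mixing times of individual functions of a Markov chain were studied by Rabinovich, Ramdas, Jordan and Wainwright~\cite{RRJW}. The closest work to ours is~\cite{SMBB}, which introduced the Lindbladian version. Cubitt, Lucia, Michalakis and P\'erez-Garc\'ia~\cite{CLMP} proved that rapid mixing makes local observables stable under perturbations, with an error polynomial in the size of the support. Related guarantees for analogue simulators appear in~\cite{TFC,KSMCT}, and the stability of rapid mixing itself is studied in~\cite{MRSCT}. The size-independent bounds for interacting systems in~\cite{SMBB,CLMP,TFC,KSMCT} concern local observables and their sums. They rest on Lieb--Robinson estimates~\cite{Poulin,BK}, which we also use.

Size-independent inequalities for few-body observables are known in other settings. For Hamiltonian dynamics, Kuwahara~\cite{Kuw} approximates an evolved few-body operator by one whose degree grows exponentially with time. For product dynamics on the discrete cube, inequalities for polynomials in one variable give dimension-free bounds~\cite{FHKL,EI}. The use of Markov's inequality for this purpose goes back to Nisan and Szegedy~\cite{NS}, and our Lemma~\ref{lem:markov} is a version of that device. Lubetzky and Sly~\cite{LS} reduce Glauber dynamics to a product over boxes whose side is polylogarithmic in $n$. Our contribution is a multiscale argument that, for few-body observables, removes all dependence on $n$ from the box size.

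Pillai, Smith and Vaikuntanathan~\cite{PSV} show that Kac's walk fools low-degree polynomials long before it mixes. They normalize tests by their variance, whereas we use the operator norm. Our results would be false with their normalization: for independent fair spins, the magnetization needs time $\frac12\log n$ to come within a standard deviation of its mean.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the locality bound and its consequences for mixing and stability, followed by an example and a matching lower bound. Section~\ref{sec:apps} gives three statistical applications. Section~\ref{sec:proofs} proves the main theorems, and Section~\ref{sec:discuss} lists what remains open. Two estimates that follow standard lines are proved in the appendices.

\section{Main results}\label{sec:main}

We begin with a bound that requires no mixing assumption. The other results are derived from it.

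\subsection{Master locality bound}

A \emph{box partition} $\Pt$ is a partition of a cube containing $\Lambda$ into rectangular boxes, called cells. The sides of a cell are measured in lattice points. When a cell is used as a set of sites, we mean its intersection with $\Lambda$. For a site $x$ in the cell $Q$, define
\begin{align*}
\rho_\Pt(x)=\sup\{r:\ N_r(x)\subset Q\}\in\{0,1,\dots,\infty\},\qquad L^\Pt=\sum_xL_{x,\rho_\Pt(x)}.
\end{align*}
Under the generator $L^\Pt$, different cells do not interact.

It will be useful to be able to discard a collar along the cell boundaries. Let $\tau_x$ be the channel that takes the normalized trace, or uniform average, over site $x$. For an integer $w\ge0$, set
\begin{align*}
M^\Pt=e^{tL^\Pt}\circ\prod_{x:\ \rho_\Pt(x)<w}\tau_x .
\end{align*}
This channel is a tensor product over the cells. When $w=0$ it is simply $e^{tL^\Pt}$.

\begin{thm}\label{thm:local}
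For every integer $R\ge2$ there is a random box partition $\Pt$, with all sides at most $R$ and with a law depending only on $\Lambda$ and $R$, that has the following property. For every quasi-local generator, all $t,w\ge0$, and every $O$ of degree at most $k$,
\begin{align}\label{eq:local}
\big\|P_tO-\E\,M^\Pt O\big\|\le C\,k^2\,(w+t+k\log R)^2\,\frac{\log R}{R}\,\|O\|.
\end{align}
\end{thm}

Thus boxes of side polynomial in $k$, $t$ and $1/\epsilon$ reproduce the evolution of every degree-$k$ observable to accuracy $\epsilon$, from every initial state. For a single term, a bound of this kind follows from the Lieb--Robinson estimate, since a random cut is unlikely to meet the term's light cone. The content of the theorem is that the errors of the individual terms do not add up, although there may be $n^k$ of them.

\subsection{Bounds on mixing times}

\begin{thm}\label{thm:mix}
Let $L$ be quasi-local, and let $O$ have degree at most $k$. Let $0<\epsilon\leq1$.
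\begin{enumerate}
\item[(a)] If $L$ is locally mixing, then
\begin{align*}
\|P_tO-\sigma(O)\one\|\le Ck^4e^{-ct/k}\|O\|,\qquad\text{so that}\qquad t_O(\epsilon)\le Ck\log(2k/\epsilon).
\end{align*}
\item[(b)] If $L$ is completely locally mixing, and in particular if it is classical and locally mixing, then
\begin{align*}
\|P_tO-\sigma(O)\one\|\le Ck^4e^{-ct}\|O\|,\qquad\text{so that}\qquad t_O(\epsilon)\le C\log(2k/\epsilon).
\end{align*}
\end{enumerate}
\end{thm}

For fixed $k$, part (a) extends the bound $O(\log(1/\epsilon))$ of~\cite{SMBB} from sums of geometrically local terms to all few-body observables, including~\eqref{eq:hadamard}. Part (b) interpolates between constant time for bounded degree and the global time $O(\log n)$, which is the case $k=n$. Its conclusion implies~\eqref{eq:localmix}, because an observable on a cube of side $\ell$ has degree at most $\ell^D$. For classical chains, local mixing is therefore both necessary and sufficient for (b).

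\subsection{Stability}

Let $\widetilde L$ be a second quasi-local generator with the same constants $J,\mu$, and let $\widetilde P_t=e^{t\widetilde L}$. We call $\widetilde L$ a \emph{$\delta$-perturbation} of $L$ if $\|\widetilde L_{x,r}-L_{x,r}\|_\cb\le\delta$ for all $x$ and $r$. Every site may be perturbed, so $\widetilde L-L$ can have norm of order $\delta n$.

\begin{thm}\label{thm:stable}
Let $\widetilde L$ be a $\delta$-perturbation of $L$ with $0<\delta\le1/2$, and put $\lambda=\log(1/\delta)$. Let $O$ have degree at most $k$.
\begin{enumerate}
\item[(a)] For all $t\ge0$, we have $\|\widetilde P_tO-P_tO\|\le C\delta\,(k+t+\lambda)^{5D+4}\|O\|$.
\item[(b)] If $L$ is locally mixing, then
\begin{align*}
\sup_{t\ge0}\|\widetilde P_tO-P_tO\|\le\epsilon_*\|O\|,\qquad\text{where }\ \epsilon_*=C\delta\,(k+\lambda)^{10D+8}.
\end{align*}
\end{enumerate}
\end{thm}

Up to logarithmic factors in $\delta$, part (b) is the stability bound of~\cite{CLMP} with the size of the support replaced by the degree. Nothing is assumed about the mixing of $\widetilde L$.

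Mixing times are stable as a consequence. Suppose $\epsilon\ge4\epsilon_*$. At time $t_O(\epsilon/4)$, the observable $\widetilde P_tO$ is within $\epsilon\|O\|/2$ of a scalar. It is therefore within $\epsilon\|O\|$ of $\widetilde\sigma(O)$, for every stationary state $\widetilde\sigma$ of $\widetilde L$. Hence the perturbed mixing time at accuracy $\epsilon$ is at most $t_O(\epsilon/4)$.

\subsection{Example: weakly interacting systems}

For each site $x$, let $L^0_x$ be a generator supported on $x$ that relaxes to a state $s_x$, in the sense that
\begin{align}\label{eq:relax}
\|e^{tL_x^0}-s_x(\cdot)\one\|_\cb\le Ke^{-gt}\qquad\text{for all }t\geq0,
\end{align}
with constants $K,g>0$ common to all sites.

\begin{prop}\label{prop:weak}
There is $\delta_0>0$, depending only on $D,J,\mu,K,g$, with the following property. Every quasi-local generator satisfying $\|L_{x,r}-L_x^0\|_\cb\le\delta_0$ for all $x,r$ is completely locally mixing, with $a=\max\{4K,D\}$ and $\gamma=g/2$.
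\end{prop}

The proof, given in Appendix~\ref{app:weak}, is the oscillator norm argument of~\cite{MZ,RFA} carried out with an ancilla. Combined with Theorem~\ref{thm:mix}(b), it shows that \emph{under every weakly interacting Lindbladian of this form, every observable of degree $k$ equilibrates in time $O(\log(2k/\epsilon))$.}

\subsection{Lower bound}

The time in Theorem~\ref{thm:mix}(b) is optimal up to the constant, jointly in $k$ and $\epsilon$.

\begin{prop}\label{prop:lower}
There is a locally mixing classical chain such that, for each $k\le|\Lambda|$, some observable of degree $k$ has $t_O(\epsilon)\ge\log(k/(2\epsilon))$ for all $0<\epsilon\le1/2$.
\end{prop}

\begin{proof}
Let the sites be independent bits that jump from $1$ to $0$ at rate one. The bits in a set $X$ are all zero at time $t$ except with probability at most $|X|e^{-t}$, which gives~\eqref{eq:localmix}. Let $O$ be the indicator that at least one of $k$ given bits equals $1$. Then $\sigma(O)=0$ and
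\begin{align*}
\|P_tO\|=1-(1-e^{-t})^k\ge1-\exp(-ke^{-t}).
\end{align*}
This can be at most $\epsilon$ only if $ke^{-t}\le-\log(1-\epsilon)\le2\epsilon$.
\end{proof}

\section{Statistical applications}\label{sec:apps}

Because the degree enters Theorem~\ref{thm:mix}(b) only through its logarithm, we can apply the theorem to tests of large degree. In this section $L$ is completely locally mixing, $0<\epsilon\le1$, and the initial state is arbitrary.

\subsection{Measurement statistics}

\begin{cor}
Let $O$ be Hermitian, of degree at most $k$, with $\|O\|\le1$. For $t\ge C\log(2k/\epsilon)$, the law of a measurement of $O$ at time $t$ is within Wasserstein-$1$ distance $\epsilon$ of its law in the state $\sigma$.
\end{cor}

\begin{proof}
Let $\varphi$ be $1$-Lipschitz on $[-1,1]$ with $\varphi(0)=0$, and let $j=\lceil24/\epsilon\rceil$. By Jackson's theorem~\cite{Riv}, some polynomial $p$ of degree $j$ is uniformly within $6/j$ of $\varphi$. Replacing $\varphi(O)$ by $p(O)$ changes each of the two expectations by at most $\epsilon/4$. The observable $p(O)$ has degree at most $jk$ and norm at most $7$. Apply Theorem~\ref{thm:mix}(b) to it.
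\end{proof}

\subsection{Query algorithms}

\begin{cor}
In the classical case, let $X_t$ be the configuration at time $t\ge C\log(2T/\epsilon)$. No quantum or randomized algorithm making $T\geq1$ adaptive queries to a configuration distinguishes $X_t$ from a sample of $\sigma$ with advantage greater than $\epsilon$.
\end{cor}

\begin{proof}
The acceptance probability is a $[0,1]$-valued function of the configuration, of degree at most $2T$~\cite{BBCMW}. Apply Theorem~\ref{thm:mix}(b).
\end{proof}

\subsection{Empirical averages}

\begin{cor}
In the classical case, let $f$ be $[0,1]$-valued of degree at most $k$, and let $s\geq C\log(2k/\epsilon)$. Then
\begin{align*}
\mathbb{P}\Big[\Big|\frac1N\sum_{i=1}^Nf(X_{is})-\sigma(f)\Big|\ge2\epsilon\Big]\le2e^{-2N\epsilon^2}.
\end{align*}
\end{cor}

\begin{proof}
We use the thinning argument of~\cite{RRJW}. By Theorem~\ref{thm:mix}(b), the conditional mean of $f(X_{is})$ given the earlier samples is within $\epsilon$ of $\sigma(f)$. Apply the Azuma--Hoeffding inequality to the conditionally centered terms, each of which ranges over an interval of length one.
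\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We first record two auxiliary lemmas and then prove the three theorems. By homogeneity we assume $\|O\|\le1$.

\subsection{Auxiliary lemmas}

We use two classical results.
\begin{itemize}
\item \emph{Markov's inequality}~\cite{Riv}. If $p$ is a polynomial of degree at most $m$ and $I$ is an interval of length $l$, then $\sup_I\|p'\|\le(2m^2/l)\sup_I\|p\|$. This holds for coefficients in any normed space, by applying real linear functionals.
\item \emph{Wittstock's decomposition}~\cite[Theorem 8.5]{Pau}. If a map $E$ on a matrix algebra preserves Hermiticity, then there is a completely positive $\Psi$ with $\|\Psi\|_\cb\le\|E\|_\cb$ such that $\Psi+E$ and $\Psi-E$ are completely positive. In the classical case, take $\Psi$ to be the entrywise absolute value of $E$.
\end{itemize}

Given a partition of $\Lambda$ into blocks, we say that $O$ has \emph{block degree at most $k$} if it is a sum of terms each involving at most $k$ blocks. The block degree never exceeds the degree. The first lemma says that small errors made in every block do not accumulate.

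\begin{lem}\label{lem:markov}
Let $O$ have block degree at most $k$. For each block $Q$, let $\Phi_Q$ be a channel on $\A_Q$. Let $E_Q$ be a Hermiticity-preserving map on $\A_Q$ with $E_Q(\one)=0$ and $\|E_Q\|_\cb\le\eta$. Then:
\begin{enumerate}
\item[(a)] $\big\|\bigotimes_Q(\Phi_Q+E_Q)O-\bigotimes_Q\Phi_QO\big\|\le8k^2\eta\|O\|$, provided that $4k^2\eta\le1$;
\item[(b)] $\big\|\sum_QE_QO\big\|\le4k^2\eta\|O\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume $\eta>0$, and take $\Psi$ from Wittstock's decomposition of $E_Q$. Then $0\le\Psi(\one)\le\eta\one$. Adding to $\Psi$ the completely positive map $A\mapsto\tau(A)(\eta\one-\Psi(\one))$, where $\tau$ is the normalized trace, we may assume that $\Psi(\one)=\eta\one$. The maps $\Phi_Q^\pm=(\Psi\pm E_Q)/\eta$ are then channels, and $E_Q=\frac\eta2(\Phi_Q^+-\Phi_Q^-)$. Define
\begin{align*}
G(u,v)=\bigotimes_Q\big[(1-u-v)\Phi_Q+u\Phi_Q^++v\Phi_Q^-\big]\,O.
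\end{align*}
Each factor fixes $\one$ for all $u,v$, and each term of $O$ involves at most $k$ blocks. Hence $G$ is a polynomial of degree at most $k$. On the square $[0,\frac12]^2$ each factor is a channel, so $\|G\|\le\|O\|$ there. Repeated use of Markov's inequality gives
\begin{align*}
\|\partial_u^i\partial_v^jG(0,0)\|\le(4k^2)^{i+j}\|O\|.
\end{align*}
The left side of (a) is $\|G(\frac\eta2,-\frac\eta2)-G(0,0)\|$. By Taylor's formula it is at most $(e^{4k^2\eta}-1)\|O\|\le8k^2\eta\|O\|$. For (b), take $\Phi_Q=\id$. Then $\sum_QE_QO=\frac\eta2(\partial_u-\partial_v)G(0,0)$.
\end{proof}

The second lemma is a Lieb--Robinson bound in the form we need. A \emph{profile} is a function $\rho:\Lambda\to\{0,1,\dots,\infty\}$, and we write $L^\rho=\sum_xL_{x,\rho(x)}$. Set
\begin{align*}
\theta=\mu/4,\qquad v=2J\sum_{s\ge0}(2s+1)^{2D}e^{-\mu s/2}.
\end{align*}

\begin{lem}\label{lem:LR}
Let $X\subset\Lambda$ and let $r\ge0$ be an integer. If two profiles satisfy $\min(\rho,r)=\min(\rho',r)$ on $N_r(X)$, then
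\begin{align*}
\big\|\big(e^{tL^\rho}-e^{tL^{\rho'}}\big)\big|_{\A_X}\big\|_\cb\le|X|\,e^{vt-\theta r}.
\end{align*}
\end{lem}

\noindent The proof is in Appendix~\ref{app:LR}. Given $\rho$, $X$ and $r$, we will apply the lemma to the \emph{localized profile}
\begin{align}\label{eq:localized}
\rho[X](x)=\begin{cases}\min(\rho(x),r),&x\in N_r(X),\\0,&\text{otherwise.}\end{cases}
\end{align}
The channel $e^{tL^{\rho[X]}}$ maps $\A_X$ into $\A_{N_{2r}(X)}$. If $\rho=\rho_\Pt$ for a box partition $\Pt$, this channel also preserves the algebra of each cell.

Finally, define
\begin{align*}
\Pi_X=\prod_{x\in X}(\id-\tau_x)\prod_{x\notin X}\tau_x.
\end{align*}
These projections annihilate one another and sum to the identity. The range of $\Pi_X$ lies in $\A_X$, and $\|\Pi_X\|_\cb\le2^{|X|}$. An observable of degree at most $k$ equals $\sum_{|X|\le k}\Pi_XO$. A cell $Q$ with at most $N$ sites has at most $N^k$ non-empty subsets of size at most $k$. Hence, for any maps $F_X$ defined on $\A_X$,
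\begin{align}\label{eq:termwise}
\Big\|\sum_{X\subset Q,\ 1\le|X|\le k}F_X\Pi_X\Big\|_\cb\le(2N)^k\max_X\|F_X\|_\cb .
\end{align}
We use this term-by-term estimate only inside a single cell, where an exponentially small Lieb--Robinson error absorbs the factor $(2N)^k$.

\subsection{Proof of Theorem~\ref{thm:local}}

We shrink the cells by a factor of two at a time, starting from a single cell.

\paragraph{The random refinement.}
Let $S>D$ be an integer with $S\geq2$, and let $\Pt$ have all sides at most $2S$. A \emph{gap} of a cell is a coordinate hyperplane passing midway between two consecutive layers of that cell. In each cell, cut along each gap independently with probability
\begin{align*}
z_S=\frac{2\log S}{S}<1.
\end{align*}
Different cells use independent randomness. A resulting side can exceed $S$ only if $S$ consecutive parallel gaps are all uncut. In a given cell this has probability at most
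\begin{align}\label{eq:fail}
DS(1-z_S)^S\le D/S.
\end{align}
Condition each cell, separately, on all its resulting sides being at most $S$. Call the resulting partition $\Pt'$.

\begin{lem}\label{lem:step}
If $S\ge8Dk^2$ and $O$ has degree at most $k$, then
\begin{align*}
\big\|\E M^{\Pt'}O-M^\Pt O\big\|\le Ck^2(w+t+k\log S)^2\,\frac{\log S}{S}.
\end{align*}
\end{lem}

\noindent We prove this lemma below, after deducing the theorem.

If $R<8Dk^2$, the right side of~\eqref{eq:local} is at least $2$ once $C$ is large, and any partition satisfies the bound. In particular, for $R\le D$ we may choose any partition with sides at most $R$.

For $R>D$, choose $j_0$ so that $\Lambda$ lies in a cube of side $2^{j_0}R$. Let $\Pt_{j_0}$ consist of that cube alone. For $j=j_0-1,\dots,0$, obtain $\Pt_j$ from $\Pt_{j+1}$ by the refinement with $S=2^jR$, and set $\Pt=\Pt_0$. The law of $\Pt$ depends only on $\Lambda$ and $R$.

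The profile of $\Pt_{j_0}$ is identically infinite, so $M^{\Pt_{j_0}}=P_t$. For $R\ge8Dk^2$, apply Lemma~\ref{lem:step} conditionally on each $\Pt_{j+1}$ and add the errors. Since $\log(2^jR)\le(1+j)\log R$, we obtain
\begin{align*}
\|P_tO-\E M^\Pt O\|\le Ck^2(w+t+k\log R)^2\,\frac{\log R}{R}\sum_{j\ge0}\frac{(1+j)^3}{2^j},
\end{align*}
which is~\eqref{eq:local}.

\subsubsection{Proof of Lemma~\ref{lem:step}}

The idea is to treat the cutting probability as a variable $z\in[0,1]$. We show that the averaged observable is uniformly close to a bounded polynomial in $z$ of low degree. Such a polynomial changes little between $0$ and $z_S$.

Fix a cell $Q$ of $\Pt$ and a set $\omega$ of its gaps. Let $\rho^\omega$ be the profile of the partition obtained by cutting $Q$ along $\omega$. Define channels on $\A_Q$ by
\begin{align*}
\mathcal{D}^\omega=\prod_{x\in Q:\ \rho^\omega(x)<w}\tau_x,\qquad
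\Phi_Q(z)=\E_z\big[e^{tL^{\rho^\omega}}\mathcal{D}^\omega\big].
\end{align*}
Under $\E_z$, each gap belongs to $\omega$ independently with probability $z$, with no conditioning. Put
\begin{align*}
F(z)=\bigotimes_Q\Phi_Q(z)\,O.
\end{align*}
Then $F(0)=M^\Pt O$, and $\|F(z)\|\le1$ on $[0,1]$.

\paragraph{Removing the conditioning.}
Since the cells are refined independently, $\E M^{\Pt'}$ is a tensor product over the cells of $\Pt$. By~\eqref{eq:fail}, its factor on $Q$ differs from $\Phi_Q(z_S)$ by at most $2D/S$ in $\|\cdot\|_\cb$. Lemma~\ref{lem:markov}(a) applies because $S\ge8Dk^2$, and it gives
\begin{align}\label{eq:uncondition}
\|\E M^{\Pt'}O-F(z_S)\|\le16Dk^2/S.
\end{align}

\paragraph{A polynomial approximation in each cell.}
Let $r=w+\lceil C_1(t+k\log S)\rceil$, with the constant $C_1$ so large that
\begin{align}\label{eq:rchoice}
k\,\big(2(2S)^D\big)^ke^{vt-\theta r}\le1/S.
\end{align}
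For non-empty $X\subset Q$, use the localized profile~\eqref{eq:localized} to define
\begin{align*}
A_X(z)=\E_z\big[e^{tL^{\rho^\omega[X]}}\mathcal{D}^\omega\big]\Big|_{\A_X}.
\end{align*}
This maps $\A_X$ into $\A_Q$. Let $A_\emptyset(z)$ be the identity on scalars.

Since $w\le r$, the map inside the expectation depends on $\omega$ only through the values $\min(\rho^\omega(x),r)$ for $x\in N_r(X)$. These values are determined by the gaps whose $i$th coordinate lies between $y_i-2r$ and $y_i+2r$, for some $y\in X$ and some direction $i$. There are at most $4rD|X|$ such gaps. Therefore $A_X(z)$ is a polynomial in $z$ of degree at most $4rD|X|$.

The channel $\mathcal{D}^\omega$ preserves $\A_X$. Lemma~\ref{lem:LR} thus shows that $A_X(z)$ and the restriction of $\Phi_Q(z)$ to $\A_X$ differ by at most $|X|e^{vt-\theta r}$ in $\|\cdot\|_\cb$, for $0\leq z\leq1$. Define
\begin{align*}
E_Q(z)=\sum_{X\subset Q,\ 1\le|X|\le k}\big(A_X(z)-\Phi_Q(z)\big)\Pi_X.
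\end{align*}
This map preserves Hermiticity and annihilates $\one$. By~\eqref{eq:termwise} and~\eqref{eq:rchoice}, we have $\|E_Q(z)\|_\cb\le1/S$.

\paragraph{Combining the cells.}
For $X\subset Q$ with $|X|\le k$, the map $\Phi_Q(z)+E_Q(z)$ agrees with $A_X(z)$ on the range of $\Pi_X$. Consequently
\begin{align*}
G(z):=\bigotimes_Q\big(\Phi_Q(z)+E_Q(z)\big)O=\sum_{X\subset\Lambda,\ |X|\le k}\ \bigotimes_QA_{X\cap Q}(z)\,\Pi_XO
\end{align*}
is a polynomial in $z$ of degree at most $m=4rDk$. By Lemma~\ref{lem:markov}(a),
\begin{align*}
\|G(z)-F(z)\|\le8k^2/S\le1\qquad\text{for all }z\in[0,1].
\end{align*}
In particular $\|G\|\le2$ on $[0,1]$, and Markov's inequality gives $\|G'\|\le4m^2$ there. It follows that
\begin{align*}
\|F(z_S)-F(0)\|\le\frac{16k^2}{S}+4m^2z_S.
\end{align*}
Together with~\eqref{eq:uncondition} and the values of $m$, $r$ and $z_S$, this proves the lemma.

\subsection{Proof of Theorem~\ref{thm:mix}}

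Let $h=k$ in case (a) and $h=1$ in case (b). Set
\begin{align*}
\kappa=\frac{\gamma}{2(a+D)},\qquad R=1+\lceil e^{\kappa t/h}\rceil,\qquad r=\Big\lceil\frac{(v+\gamma+D\kappa)t}{\theta}\Big\rceil,\qquad w=2r.
\end{align*}
Then $e^{\kappa t/h}\le R\le3e^{\kappa t/h}$, and $w+t\le Ck(1+t/h)$. Theorem~\ref{thm:local} gives
\begin{align}\label{eq:mix1}
\|P_tO-\E M^\Pt O\|\le Ck^4(1+t/h)^3e^{-\kappa t/h}.
\end{align}
We now show that $M^\Pt O$ is nearly a scalar for each realization of $\Pt$.

\paragraph{A single cell.}
For a cell $Q$, let $Q^\circ=\{x\in Q:\rho_\Pt(x)\ge2r\}$, and let $\mathcal{D}_Q=\prod_{x\in Q\setminus Q^\circ}\tau_x$. The factor of $M^\Pt$ on $Q$ is $M_Q=e^{tL^\Pt}\mathcal{D}_Q$. We compare it with the channel
\begin{align*}
\Sigma_Q(A)=\sigma(\mathcal{D}_QA)\one,\qquad A\in\A_Q.
\end{align*}
Every $x\in N_r(Q^\circ)$ has $\rho_\Pt(x)\ge r$. We may therefore apply Lemma~\ref{lem:LR} with $X=Q^\circ$ and $\rho'\equiv\infty$, obtaining
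\begin{align*}
\|M_Q-P_t\mathcal{D}_Q\|_\cb\le R^De^{vt-\theta r}\le3^De^{-\gamma t}.
\end{align*}
Since $Q$ lies in a cube of side $R$, local mixing then yields
\begin{align}\label{eq:cell}
\|M_Q-\Sigma_Q\|\le CR^ae^{-\gamma t}.
\end{align}
In case (b) this holds in the norm $\|\cdot\|_\cb$.

In case (b), put $E_Q=M_Q-\Sigma_Q$. Then $\|E_Q\|_\cb\le\eta:=Ce^{-\gamma t/2}$.

In case (a), put
\begin{align*}
E_Q=(M_Q-\Sigma_Q)\sum_{X\subset Q,\ 1\le|X|\le k}\Pi_X.
\end{align*}
Expanding in matrix units shows that any map $F$ on $\A_X$ satisfies $\|F\|_\cb\le q^{2|X|}\|F\|$. Hence~\eqref{eq:termwise} and~\eqref{eq:cell} give
\begin{align*}
\|E_Q\|_\cb\le C(2q^2R^D)^kR^ae^{-\gamma t}\le\eta:=C^ke^{-\gamma t/2},
\end{align*}
where we used $R^{(a+D)k}\le3^{(a+D)k}e^{\gamma t/2}$.

\paragraph{All cells together.}
In both cases $M^\Pt O=\bigotimes_Q(\Sigma_Q+E_Q)O$, while $\bigotimes_Q\Sigma_QO$ is a scalar. If $4k^2\eta\le1$, Lemma~\ref{lem:markov}(a) shows that $M^\Pt O$ is within $8k^2\eta$ of a scalar. The same is then true of $\E M^\Pt O$.

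If $P_tO$ is within $\epsilon'$ of a scalar, then by stationarity $\sigma(O)$ is within $\epsilon'$ of that scalar too. With~\eqref{eq:mix1}, we conclude that
\begin{align*}
\|P_tO-\sigma(O)\one\|\le Ck^4(1+t/h)^3e^{-\kappa t/h}+16k^2\eta.
\end{align*}
This also holds when $4k^2\eta>1$, because the left side is at most $2$.

Part (b) follows. In case (a), we have $k^2\eta\le e^{-\gamma t/4}$ once $t\ge C_2k$, for a suitable constant $C_2$. For $t<C_2k$, the bound $Ck^4e^{-ct/k}$ exceeds $2$ after enlarging $C$. This proves part (a).

\subsection{Proof of Theorem~\ref{thm:stable}}

\paragraph{Part (a).}
Write $b=k+t+\lambda$. Apply Theorem~\ref{thm:local} to both generators, with $w=0$, with $R=\lceil1/\delta\rceil$, and with the same random partition. Since $\log R\le2\lambda$, each application costs at most $C\delta b^7$.

It remains to compare the two evolutions for a fixed $\Pt$. Let $V=\widetilde L^\Pt-L^\Pt$ and $O_s=e^{sL^\Pt}O$. Duhamel's formula gives
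\begin{align}\label{eq:duhamel}
\|e^{t\widetilde L^\Pt}O-e^{tL^\Pt}O\|\le\int_0^t\|VO_s\|\,ds.
\end{align}

We need two bounds on $V$. First, $V$ is a sum over cells of maps of completely bounded norm at most $\delta R^D$. By Lemma~\ref{lem:markov}(b),
\begin{align}\label{eq:V1}
\|VA\|\le4k^2\delta R^D\|A\|\qquad\text{if $A$ has block degree at most $k$ with respect to $\Pt$.}
\end{align}
Second, $V$ is the sum of the maps $\widetilde\Delta_{x,j}-\Delta_{x,j}$ over $x$ and $j\le\rho_\Pt(x)$. Each is supported on $N_j(x)$ and has completely bounded norm at most $2\min(\delta,Je^{-\mu j})$. For fixed $j$, split the centers $x$ into residue classes modulo $2j+1$. Within a class the supports are disjoint, so Lemma~\ref{lem:markov}(b) applies. For $A$ of degree at most $m$, we obtain
\begin{align}\label{eq:V2}
\|VA\|\le8m^2\sum_{j\ge0}(2j+1)^D\min(\delta,Je^{-\mu j})\,\|A\|\le Cm^2\delta\lambda^{D+1}\|A\|.
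\end{align}

Next we approximate $O_s$ by an observable of low degree. Choose $r=\lceil C_3(t+k\lambda)\rceil$, with the constant $C_3$ so large that
\begin{align*}
k(2R^D)^ke^{vt-\theta r}\le\frac{1}{8k^4R^D}.
\end{align*}
On each cell $Q$, define
\begin{align*}
E_Q=\sum_{X\subset Q,\ 1\le|X|\le k}\big(e^{sL^{\rho_\Pt[X]}}-e^{sL^\Pt}\big)\Pi_X,
\end{align*}
and put $O_s'=\bigotimes_Q\big(e^{sL^\Pt}|_{\A_Q}+E_Q\big)O$. Lemma~\ref{lem:LR}, the bound~\eqref{eq:termwise} and Lemma~\ref{lem:markov}(a) give
\begin{align*}
\|O_s'-O_s\|\le\frac{1}{k^2R^D}\le1.
\end{align*}
The term $\Pi_XO$ contributes to $O_s'$ an element of $\A_{N_{2r}(X)}$. Hence $O_s'$ has degree at most $m=k(4r+1)^D$. Both $O_s$ and $O_s'$ have block degree at most $k$ with respect to $\Pt$.

Applying~\eqref{eq:V1} to $O_s-O_s'$ and~\eqref{eq:V2} to $O_s'$, we find
\begin{align*}
\|VO_s\|\le4\delta+C\delta k^2(t+k\lambda)^{2D}\lambda^{D+1}\le C\delta b^{5D+3}.
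\end{align*}
Substituting into~\eqref{eq:duhamel} proves part (a).

\paragraph{Part (b).}
By Theorem~\ref{thm:mix}(a), there is a time $t_*\le C(k+\lambda)^2$ at which $\|P_{t_*}O-\sigma(O)\one\|\le\delta$. For $t\le t_*$, part (a) gives the required bound. At time $t_*$, both $P_{t_*}O$ and $\widetilde P_{t_*}O$ are within $C\delta(k+\lambda)^{10D+8}$ of $\sigma(O)\one$. Channels are contractions that fix scalars, so this remains true at all later times.

\section{Discussion}\label{sec:discuss}

For quasi-local dynamics on a lattice, the size-independent mixing and stability of local observables extend to all few-body observables. The proof uses the Lieb--Robinson bound only within a cell, and uses Markov's inequality to pass from one cell to arbitrarily many. Repeating this over all scales removes the system size from the estimates.

Several questions remain. In the quantum case, we obtain the optimal time $O(\log k)$ under complete local mixing, and only $O(k\log k)$ under ordinary local mixing. We do not know whether this gap is real. Our stability theorem controls mixing times down to the accuracy $\epsilon_*$, and says nothing below it. We have not treated fermions or bosons, which are also considered in~\cite{SMBB}. Finally, the random cuts rely on the geometry of $\Z^D$, so expanders and all-to-all interactions would need a different argument.

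\appendix

\section{Proof of Lemma~\ref{lem:LR}}\label{app:LR}

Throughout the appendices, all maps are tensored with the identity on an arbitrary matrix ancilla. Put $\nabla_y=\id-\tau_y$, so that $\|\nabla_y\|_\cb\le2$.

Suppose that $F$ is supported on $Y$ and $F(\one)=0$. Then $F$ annihilates the range of $\prod_{y\in Y}\tau_y$. Telescoping $\id-\prod_{y\in Y}\tau_y$ gives
\begin{align}\label{eq:osc}
\|FA\|\le\|F\|_\cb\sum_{y\in Y}\|\nabla_yA\|.
\end{align}

We may assume that $X$ is non-empty. Let $A$ be supported on $X$ and the ancilla, with $\|A\|\le1$. Write $A_t=e^{tL^\rho}A$ and $u_y(t)=\|\nabla_yA_t\|$. For a site $y$, the generator
\begin{align*}
K_y=\sum_{x\ne y}L_{x,\,\min(\rho(x),\,d(x,y)-1)}
\end{align*}
does not act on $y$, so it commutes with $\nabla_y$. Hence
\begin{align*}
\frac{d}{dt}\nabla_yA_t=K_y\nabla_yA_t+\nabla_y(L^\rho-K_y)A_t.
\end{align*}
The difference $L^\rho-K_y$ is a sum of increments $\Delta_{x,j}$ with $y\in N_j(x)$. Since $e^{tK_y}$ is a complete contraction, \eqref{eq:osc} yields
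\begin{align*}
u_y(t)\le u_y(0)+2\int_0^t\sum_{(x,j):\ y\in N_j(x)}Je^{-\mu j}\sum_{y'\in N_j(x)}u_{y'}(s)\,ds.
\end{align*}

Define $U(t)=\sum_ye^{\theta d(y,X)}u_y(t)$. In the sum above, $d(y,X)\le d(y',X)+2j$. For fixed $y'$ and $j$, there are at most $(2j+1)^{2D}$ pairs $(x,y)$. Therefore $U(t)\le U(0)+v\int_0^tU(s)\,ds$. Since $U(0)\le2|X|$, Gronwall's inequality gives
\begin{align*}
U(t)\le2|X|e^{vt}.
\end{align*}

By hypothesis, $L^{\rho'}-L^\rho$ is a signed sum of distinct increments $\Delta_{x,j}$, each with $j>r$ or $d(x,X)>r$. For such an increment, every $y\in N_j(x)$ satisfies $j+d(y,X)>r$. By~\eqref{eq:osc},
\begin{align*}
\|(L^{\rho'}-L^\rho)A_s\|\le e^{-\theta r}U(s)\sum_{j\ge0}(2j+1)^DJe^{-(\mu-\theta)j}\le v|X|e^{vs-\theta r}.
\end{align*}
Integrating over $s\in[0,t]$ in Duhamel's formula proves the lemma.

\section{Proof of Proposition~\ref{prop:weak}}\label{app:weak}

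Let $S_y$ be the channel $s_y(\cdot)\one$ on site $y$, and now put $\nabla_y=\id-S_y$. This map is idempotent, and~\eqref{eq:osc} holds for it by the same telescoping argument. By~\eqref{eq:relax}, the state $s_y$ is stationary for $L_y^0$, so $\nabla_y$ commutes with $L_y^0$. The generator
\begin{align*}
K_y=L_y^0+\sum_{x\ne y}L_{x,\,d(x,y)-1}
\end{align*}
therefore commutes with $\nabla_y$. Its second part does not act on $y$, so~\eqref{eq:relax} gives $\|e^{tK_y}\nabla_y\|_\cb\le Ke^{-gt}$.

The difference $L-K_y$ is the sum of $L_{y,0}-L_y^0$ and of the increments $\Delta_{x,j}$ with $j\ge1$ and $y\in N_j(x)$. These maps have completely bounded norms at most $\beta_0=\delta_0$ and $\beta_j=\min(2\delta_0,Je^{-\mu j})$, respectively. Put
\begin{align*}
\beta=\sum_{j\ge0}(2j+1)^{2D}\beta_j.
\end{align*}
This tends to zero with $\delta_0$, so we may choose $\delta_0$ such that $K\beta\le g/2$.

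Let $A$ be supported on a set $X$ and the ancilla, with $\|A\|\le1$. Let $U(t)=\sum_y\|\nabla_yP_tA\|$. Arguing as in Appendix~\ref{app:LR}, with no spatial weights, we obtain
\begin{align*}
U(t)\le Ke^{-gt}U(0)+K\beta\int_0^te^{-g(t-s)}U(s)\,ds.
\end{align*}
Gronwall's inequality, applied to $e^{gt}U(t)$, gives $U(t)\le2K|X|e^{-gt/2}$.

By telescoping, $P_tA$ is within $U(t)$ of $\prod_yS_y\,P_tA$, which acts only on the ancilla. Let $\sigma$ be a stationary state; one exists because the system is finite. Applying $\sigma\otimes\id$ shows that $\one\otimes(\sigma\otimes\id)(A)$ is also within $U(t)$ of this operator. Therefore
\begin{align*}
\big\|\big(P_t-\sigma(\cdot)\one\big)\big|_{\A_X}\big\|_\cb\le4K|X|e^{-gt/2}.
\end{align*}
A cube of side $\ell$ contains at most $\ell^D$ sites, which completes the proof.

\end{document}
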